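\documentclass[10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\numberwithin{equation}{subsection}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\LL}{\mathbb L}
\newcommand{\G}{\mathcal G}
\newcommand{\F}{\mathcal F}
\newcommand{\M}{\mathcal M}
\newcommand{\Id}{\operatorname{I}}
\newcommand{\gr}[1]{\mathbf{#1}}
\newcommand{\n}{\mathbf n}
\newcommand{\imd}{\preccurlyeq}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}

\title[Invariance principle without commuting filtrations]{Invariance principle
for stationary random fields without commuting filtrations}
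\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Random fields, invariance principle, orthomartingale approximation,
non-commuting filtrations, Maxwell and Woodroofe condition.}
\subjclass[2020]{60F17; 60F05; 60G10; 60G48; 60G60.}

\begin{document}

\begin{abstract}
We prove the invariance principle for square integrable stationary random fields
under the Maxwell--Woodroofe condition and under the Hannan condition, without
assuming that the filtration commutes or that the action is ergodic. The conditions
bear on conditional expectations iterated in every order, and an example shows that
one order is not enough in the Maxwell--Woodroofe condition. Both results come from a
general criterion. For commuting filtrations this criterion characterizes the
orthomartingale approximation, and Giraudo's sufficient condition for that
approximation turns out to be necessary.
\end{abstract}

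\maketitle

\section{Introduction and notations}

Let $T_1,\dots,T_d$ be commuting, invertible, bi-measurable and measure preserving
maps of a probability space $(\Omega,\F,\mu)$. The following conventions are in force
throughout.
\begin{itemize}
\item $\norm{\cdot}$ is the norm of $\mathbb L^2$, $[d]=\{1,\dots,d\}$, and $\imd$ is
the coordinatewise order of $\Z^d$.
\item For $\n\succcurlyeq\gr 1$ we put $\abs\n=n_1\cdots n_d$, and $\n\to\infty$
means $\min\n\to\infty$. Replacing the $q$th coordinate of $\n$ by $k$ gives
$\n[q:k]$.
\item $U_qh=h\circ T_q$, $U^{\gr i}=U_1^{i_1}\cdots U_d^{i_d}$, and
\[
S^q_n=\sum_{i=1}^nU_q^i,\qquad S_\n=S^1_{n_1}\cdots S^d_{n_d},\qquad
S^*_\n h=\max_{\gr 0\imd\gr i\imd\n}\abs{S_{\gr i}h},\qquad
v_h(\n)=\frac{\norm{S_\n h}}{\abs\n^{1/2}}.
\]
\item A family $(Y_\n)$ is called \emph{AUI} if its squares are asymptotically
uniformly integrable, that is, if
$\lim_{\lambda\to\infty}\limsup_{\n\to\infty}\norm{(\abs{Y_\n}-\lambda)_+}=0$.
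\item The constant $C$ may change from line to line.
\end{itemize}

\subsection{The invariance principle}

For $f\in\LL^2$, let $W_\n$ be the function on $[0,1]^d$ which equals
$\abs\n^{-1/2}S_{\gr i}f$ at $(i_q/n_q)_{q\in[d]}$ and is affine in each variable on
every cell of this grid. Thus $\norm{W_\n}_\infty=\abs\n^{-1/2}S_\n^*f$.

\begin{Definition}
The function $f$ satisfies the \emph{$\LL^2$ invariance principle} if $W_\n$ converges
in law in $C([0,1]^d)$ as $\n\to\infty$ and $(\norm{W_\n}_\infty)$ is AUI.
\end{Definition}

For $d=1$, Peligrad and Utev \cite{PU} proved the invariance principle under the
condition of Maxwell and Woodroofe \cite{MW}. For fields, this condition gives the
central limit theorem (Peligrad and Zhang \cite{PZ1}) and its functional form (Giraudo
\cite{G}). Hannan's condition is treated in \cite{VW,CDV}, and $\LL^1$-projective
criteria in \cite{CDM}. Voln\'y showed that a field of orthomartingale differences has
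a Gaussian limit when one of the $T_q$ is ergodic \cite{V15}, and a possibly
non-Gaussian limit in general \cite{V19}; see also \cite{GLV}.

All these results on fields assume that the filtration commutes. This holds for the
filtration of an i.i.d.\ field, but in general not for the one generated by the field
under study. Dedecker's invariance principle \cite{D}, based on the lexicographic
order, needs no commutation but requires a moment of order larger than two.

\subsection{Orthomartingales}

We attach one filtration to each direction.

\begin{Definition}
\emph{Directional filtrations} are given by sub-$\sigma$-algebras $\G^1,\dots,\G^d$
of $\F$ such that $\G^q\subset T_q^{-1}\G^q$ and $T_p^{-1}\G^q=\G^q$ for $p\ne q$.
We write
\[
E^q_i=\E[\,\cdot\mid T_q^{-i}\G^q],\qquad \pi^q_i=E^q_i-E^q_{i-1},\qquad
\Pi^q_n=E^q_n-E^q_0 .
\]
They \emph{commute} if all the operators $E^q_i$ commute. A function $m\in\LL^2$ is an
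\emph{orthomartingale difference} if $\pi_0^qm=m$ for every $q$.
\end{Definition}

Directional filtrations are fixed from now on. They are \emph{not} assumed to commute
unless this is stated. We always have
\[
U_qE^q_i=E^q_{i+1}U_q,\qquad U_pE^q_i=E^q_iU_p\quad(p\ne q).
\]
The choice $\G^q=\sigma(U^{\gr i}f:i_q\le0)$ is available for every stationary field.
More generally, any filtration $\F_{\gr i}=T^{-\gr i}\F_{\gr 0}$ gives
$\G^q=\bigvee_{i_q\le0}\F_{\gr i}$. If $(\F_{\gr i})$ is completely commuting, as in
\cite{G}, then by martingale convergence the $E^q_i$ commute and
$\prod_qE^q_{i_q}=\E[\,\cdot\mid\F_{\gr i}]$. In that case our orthomartingale
differences are the usual ones.

\subsection{Orthomartingale approximation}

Put $\norm h_+=\limsup_{\n\to\infty}\abs\n^{-1/2}\norm{S^*_\n h}$. An
\emph{orthomartingale approximation} of $f$ is an orthomartingale difference $m$ with
$\norm{f-m}_+=0$.

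Consider the two semigroups of contractions $P^i_{q,+}=E^q_0U_q^i$ and
$P^i_{q,-}=(\Id-E^q_0)U_q^{-i}$, $i\ge0$. For commuting filtrations, the operators of
\cite[Definitions 2.1 and 2.5]{G} factor as
\[
P_J^{\gr i}=\prod_{q\in J}P_{q,-}^{i_q}\prod_{q\notin J}P_{q,+}^{i_q},\qquad
B_k=\prod_{q=1}^d(\Id-R^q_k),\qquad
R^q_k=\frac1k\sum_{i=1}^k\bigl(P^i_{q,+}+P^i_{q,-}\bigr).
\]
In that setting, Giraudo \cite[Theorems 2.7 and 2.12]{G} proved that an orthomartingale
approximation exists as soon as
\begin{equation}\label{eq:Bk}
\lim_{k\to\infty}\norm{B_kf-f}_+=0,
\end{equation}
and that \eqref{eq:Bk} follows from the Maxwell--Woodroofe condition
\begin{equation}\label{eq:GMW}
\sum_{\n\succcurlyeq\gr 1}\abs\n^{-3/2}
\Bigl\lVert\sum_{\gr 0\imd\gr i\imd\n-\gr 1}P_J^{\gr i}f\Bigr\rVert<\infty
\quad\text{for all }J\subset[d].
\end{equation}
Necessary and sufficient conditions were known for adapted sequences (Gordin and
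Peligrad \cite{GP}) and, for fields, for the weaker approximation without maxima
(Peligrad and Zhang \cite{PZ2}).

We strengthen both of Giraudo's theorems. Condition \eqref{eq:Bk} is shown to be
necessary. It is also equivalent to a criterion which gives the invariance principle
for arbitrary directional filtrations. This leads to our main result,
Theorem~\ref{thm:MW}, where commutation is removed from the invariance principle under
the Maxwell--Woodroofe condition. The dependence of the method of \cite{G} on
commutation is pointed out in Remark~2.10 there.

The results are stated in Section~\ref{sec:results} and proved in
Section~\ref{sec:proofs}.

\section{Main results}\label{sec:results}

\subsection{A criterion for the invariance principle}

For $q\in[d]$ define
\[
\alpha_q(f,\n)=\sup_{r\ge1}\frac1{\sqrt{r\abs\n}}
\Bigl\lVert\sum_{a=0}^{r-1}U_q^{an_q}(\Id-\Pi^q_{n_q})S_\n f\Bigr\rVert,\qquad
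D^q_\n=\max_{\gr 0\imd\gr i\imd\n}\abs{S_{\gr i}f-E^q_{i_q}S_{\gr i[q:n_q]}f}.
\]
Each of these quantities involves only one filtration. Our conditions are
\begin{align}
&\lim_{\n\to\infty}\alpha_q(f,\n)=0\quad\text{for all }q\in[d],\tag{A}\label{A}\\
&\lim_{\n\to\infty}\abs\n^{-1/2}\norm{D^q_\n}=0\quad\text{for all }q\in[d].
\tag{B}\label{B}
\end{align}

\begin{Theorem}\label{thm:general}
Let $f\in\LL^2$ satisfy \eqref{A}.
\begin{enumerate}
\item The limit $\sigma=\lim_{\n\to\infty}v_f(\n)$ exists and the finite-dimensional
distributions of $W_\n$ converge. If one of the $T_q$ is ergodic, their limits are
those of $\sigma W$, where $W$ is a standard Brownian sheet.
\item The following are equivalent: \textup{(a)} condition \eqref{B};
\textup{(b)} $(\abs\n^{-1/2}S^*_\n f)$ is AUI; \textup{(c)} $f$ satisfies the $\LL^2$
invariance principle.
\end{enumerate}
\end{Theorem}

\begin{Remark}\label{rem:ortho}
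For an orthomartingale difference, $\alpha_q$ and $D^q_\n$ vanish. Hence the
convergence proved in \cite{V15,V19} does not depend on commutation.
\end{Remark}

\subsection{A necessary and sufficient condition for orthomartingale approximation}

\begin{Theorem}\label{thm:CNS}
Assume that the filtrations commute and let $f\in\LL^2$. The following are equivalent:
\begin{enumerate}
\item $f$ admits an orthomartingale approximation;
\item $\lim_{k\to\infty}\norm{B_kf-f}_+=0$;
\item \eqref{A} and \eqref{B} hold.
\end{enumerate}
\end{Theorem}

The implication $(2)\Rightarrow(1)$ is Theorem 2.7 of \cite{G}.

\subsection{Applications: projective conditions}

\subsubsection{Hannan's condition}

We say that $f\in\LL^2$ satisfies $(H_t)$ if, for $1\le s\le t$ and all
$q_1,\dots,q_s\in[d]$, repetitions being allowed,
\[
\sum_{i_1,\dots,i_s\in\Z}\norm{\pi^{q_s}_{i_s}\cdots\pi^{q_1}_{i_1}f}<\infty,
\]
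and each $h=\pi^{q_{s-1}}_{i_{s-1}}\cdots\pi^{q_1}_{i_1}f$ satisfies
$h=\sum_{i\in\Z}\pi^{q_s}_ih$. The second requirement is automatic if $f$ is centered
and each filtration has a trivial tail and generates $\F$.

\begin{Theorem}\label{thm:Hannan}
Condition $(H_{2d})$ implies \eqref{A}, \eqref{B} and the $\LL^2$ invariance
principle.
\end{Theorem}

For commuting filtrations, put $\pi_{\gr i}=\prod_q\pi^q_{i_q}$. Then $(H_{2d})$ says
exactly that $f=\sum_{\gr i}\pi_{\gr i}f$ with
$\sum_{\gr i}\norm{\pi_{\gr i}f}<\infty$, which is the condition of \cite{VW}.

\subsubsection{Maxwell and Woodroofe condition}

Let
\[
\Delta^q_n=(\Id-\Pi^q_n)S^q_n=E^q_0S^q_n+(\Id-E^q_n)S^q_n
\]
and
\begin{equation}\label{eq:MW}
\norm f_{\mathrm{MW}}=\norm f+\sum_{s=1}^d\
\sum_{\substack{q_1,\dots,q_s\in[d]\\ \text{distinct}}}\ \sum_{j_1,\dots,j_s\ge0}
2^{-(j_1+\dots+j_s)/2}
\norm{\Delta^{q_s}_{2^{j_s}}\cdots\Delta^{q_1}_{2^{j_1}}f}.
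\end{equation}

\begin{Theorem}\label{thm:MW}
Consider any measure preserving $\Z^d$-action and any directional filtrations. If
$\norm f_{\mathrm{MW}}<\infty$, then
\[
\norm{S^*_\n f}\le C_d\abs\n^{1/2}\norm f_{\mathrm{MW}}
\quad\text{for all }\n\succcurlyeq\gr 1,
\]
and $f$ satisfies the $\LL^2$ invariance principle. The limit is $\sigma W$ if one of
the $T_q$ is ergodic. For commuting filtrations, $\norm f_{\mathrm{MW}}<\infty$ is
equivalent to \eqref{eq:GMW}.
\end{Theorem}

For $d=2$, \eqref{eq:MW} consists of four series, built on $\Delta^1f$, $\Delta^2f$,
$\Delta^2\Delta^1f$ and $\Delta^1\Delta^2f$. The last two coincide in the commuting
case. In general both are needed.

\begin{Theorem}\label{thm:example}
There exist a Bernoulli $\Z^2$-action, directional filtrations and $f\in\LL^2$ such
that
\[
\Delta^1_nf=0\ \text{ for all }n,\qquad \sup_n\norm{\Delta^2_nf}<\infty,
\]
and \eqref{A} holds, but $(W_{(n,n)})_{n\ge1}$ is not tight. Moreover,
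$(U^{\gr i}f)$ is a field of martingale differences for the lexicographic order.
\end{Theorem}

Thus \eqref{A} alone does not give tightness, and the invariance principle of \cite{D}
for quadrants does not extend to fields which are merely square integrable.

Theorem~\ref{thm:MW} is derived from the next statement, in which conditional
expectations are not iterated. Put
\[
\gamma_{q,j}=\sup_{\n:\,n_q=1}\abs\n^{-1/2}\norm{S^*_\n\Delta^q_{2^j}f},\qquad
\Gamma(f)=\norm f+\sum_{q=1}^d\sum_{j\ge0}2^{-j/2}\gamma_{q,j}.
\]

\begin{Proposition}\label{prop:Gamma}
If $\Gamma(f)<\infty$, then \eqref{A} and \eqref{B} hold, and
$\norm{S^*_\n f}\le C_d\abs\n^{1/2}\Gamma(f)$ for all $\n\succcurlyeq\gr 1$.
\end{Proposition}

\begin{Remark}
Here are two cases where the conditions are easily checked without commutation.

Let $f=\sum_{\gr i}a_{\gr i}U^{-\gr i}m$, with $a\in\ell^2(\Z^d)$ and $m$ an
orthomartingale difference. Since $E^q_jU^{\gr i}m=\mathbf 1_{\{i_q\le j\}}U^{\gr i}m$,
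the value of $\norm f_{\mathrm{MW}}$ is the same as for i.i.d.\ innovations of variance
$\norm m^2$.

Suppose next that, for every $q$, $f$ is $\G^q$-measurable and $E^q_0U^i_qf=0$ for
$i>\ell$. Any centered $\ell$-dependent field in $\LL^2$ has this property for its own
filtrations. Then $\Delta^q_nf=E^q_0S^q_{n\wedge\ell}f$, so that
$\gamma_{q,j}\le\ell\sup_{n_q=1}\abs\n^{-1/2}\norm{S^*_\n f}$. By induction on $d$,
$\Gamma(f)<\infty$.
\end{Remark}

\begin{Remark}
The condition $\Gamma(f)<\infty$ is strictly weaker than \eqref{eq:GMW} even for the
filtrations of an i.i.d.\ standard Gaussian field $(\xi_{i,j})$. For $k\ge1$, let $u_k$
equal $2^{-k}$ on $(4^{k+1},4^{k+1}+2^k]$, $-2^{-k}$ on the next $2^k$ integers, and
$0$ elsewhere. Take
\[
f=\sum_{k,l\ge1}(k+l)^{-2}\sum_{i,j}u_k(i)u_l(j)\xi_{-i,-j}.
\]
The operator $\Delta^1_n$ replaces $u_k$ by $b_{k,n}(i)=\sum_{t=1}^nu_k(i+t)$, $i\ge0$.
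On $[4^{k+1}-2^{k-1},4^{k+1}]$ we have $b_{k,2^k}\ge1/2$, and $b_{k',2^k}=0$ for
$k'\ne k$. Hence
$2^{-(k+l)/2}\lVert\Delta^2_{2^l}\Delta^1_{2^k}f\rVert\ge(k+l)^{-2}/8$ and
\eqref{eq:GMW} fails. So does Hannan's condition, because the coefficients are not
summable.

On the other hand, $\lVert b_{k,n}\rVert_{\ell^2}\le C\min(n2^{-k/2},2^{k/2})$. Also
$\abs{\widehat u_l(\theta)}\le C\min(2^l\abs\theta,(2^l\abs\theta)^{-1})$ on
$[-\pi,\pi]$, so $\sum_l(k+l)^{-2}\abs{\widehat u_l}\le Ck^{-2}$. For a centered
Gaussian sequence with spectral density at most $\kappa^2$, dyadic chaining in $\LL^4$
bounds the norm of the maximum of $n$ partial sums by $C\kappa\sqrt n$. Therefore
$\gamma_{q,j}\le C\sum_kk^{-2}\min(2^{j-k/2},2^{k/2})$ and $\Gamma(f)<\infty$.
\end{Remark}

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:general}}

\subsubsection{Elementary inequalities}

Let $\M_qh=\max(\abs h,\sup_iE^q_i\abs h)$. This operator is subadditive and monotone
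in $\abs h$, and $\norm{\M_qh}\le2\norm h$ by Doob's inequality. It preserves AUI
families, because $(\M_qh-\lambda)_+\le\M_q((\abs h-\lambda)_+)$.

Let $A_q$ be the maximum of $\abs{S_{\gr i}f}$ over those $\gr 0\imd\gr i\imd\n$ with
$i_p=n_p$ for $p\le q$. Then $A_{q-1}\le D^q_\n+\M_qA_q$. Iterating, as in the proof of
Cairoli's inequality \cite{C}, we get
\begin{equation}\label{eq:cairoli}
S^*_\n f\le\M_1\cdots\M_dS_\n f+\sum_{q=1}^d\M_1\cdots\M_{q-1}D^q_\n .
\end{equation}
If $Y_1,\dots,Y_r$ all have the law of $Y$, then for $\lambda\ge0$,
\begin{equation}\label{eq:max}
r^{-1/2}\Bigl\lVert\max_{a\le r}\abs{Y_a}\Bigr\rVert
\le\lambda r^{-1/2}+\norm{(\abs Y-\lambda)_+}.
\end{equation}
For every $h$, the functions $U_q^{an}\Pi^q_nh$, $a\in\Z$, are martingale differences.
Their orthogonality gives
\begin{gather}
\alpha_q(h,\n)\le v_h(\n)+\sup_{r\ge1}v_h(\n[q:rn_q]),\label{eq:alpha}\\
\abs{v_h(\n[q:rn_q])-v_h(\n)}\le2\alpha_q(h,\n).\label{eq:v}
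\end{gather}
Finally, suppose that $v_h$ is bounded. Splitting the symmetric difference of two boxes
into thin boxes, we see that as $\n\to\infty$,
\begin{equation}\label{eq:thin}
v_{h-U^{\gr j}h}(\n)\to0\ \text{ for fixed }\gr j,\qquad
\norm{S_\n h-S_{\n'}h}=o(\abs\n^{1/2})\ \text{ if all }n'_q/n_q\to1 .
\end{equation}

\subsubsection{Intermediate steps}

Assume \eqref{A} and put $\eps_k=\max_q\sup_{\min\n\ge k}\alpha_q(f,\n)$, so that
$\eps_k\to0$. Given $k\ge1$ and $\gr r\succcurlyeq\gr 1$, write
\[
V^q=\sum_{a=0}^{r_q-1}U_q^{ak},\qquad L^q=V^q\Pi^q_kS^q_k .
\]
Note that $S^q_{kr_q}=V^qS^q_k$.

\begin{Lemma}\label{lem:UI}
The function $v_f$ is bounded and has a limit $\sigma$. The family
$(\abs\n^{-1/2}S_\n f)$ is AUI, and
\begin{equation}\label{eq:LL}
\norm{S_{k\gr r}f-L^1\cdots L^df}\le d\eps_k\abs{k\gr r}^{1/2}.
\end{equation}
\end{Lemma}

\begin{proof}
If $\min\n\ge k$ and $\min\n'\ge k$, then by \eqref{eq:v} both $v_f(\n)$ and
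$v_f(\n')$ are within $2d\eps_k$ of $v_f((n_qn'_q)_q)$. So $v_f$ converges, and it is
bounded on $\{\min\n\ge k_0\}$ for some $k_0$. The identity
$S^q_n=S^q_{n+k_0}-U_q^nS^q_{k_0}$ shows that it is bounded everywhere.

Orthogonality and Burkholder's inequality give
\begin{equation}\label{eq:burk}
\norm{L^qh}\le r_q^{1/2}\norm{S^q_kh},\qquad
\norm{L^qh}_4\le Cr_q^{1/2}\norm{S^q_kh}_4 .
\end{equation}
These bounds can be iterated, because $S^p_k$ commutes with $L^q$ for $p\ne q$. In the
telescoping sum
\[
S_{k\gr r}f-L^1\cdots L^df
=\sum_{q=1}^dL^1\cdots L^{q-1}(S^q_{kr_q}-L^q)S^{q+1}_{kr_{q+1}}\cdots S^d_{kr_d}f,
\]
the norm of the $q$th term is therefore at most
\[
(r_1\cdots r_{q-1})^{1/2}
\norm{V^q(\Id-\Pi^q_k)S_{(k,\dots,k,kr_{q+1},\dots,kr_d)}f}
\le\eps_k\abs{k\gr r}^{1/2}.
\]
This proves \eqref{eq:LL}.

Fix $k$ and a bounded $h$ with $\norm{S_{k\gr 1}(f-h)}\le1/k$, and take
$r_q=\lfloor n_q/k\rfloor$. By \eqref{eq:thin}, \eqref{eq:LL} and \eqref{eq:burk},
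$\abs\n^{-1/2}S_\n f$ is at $\LL^2$-distance at most $d\eps_k+1/k+o(1)$ from
$\abs\n^{-1/2}L^1\cdots L^dh$. The latter family is bounded in $\LL^4$. Since $k$ is
arbitrary, the former is AUI.
\end{proof}

The next lemma is used first with $d=1$, where commutation is automatic.

\begin{Lemma}\label{lem:average}
Assume that the filtrations commute, that $v_h$ is bounded, and that for some $k$ we
have $\norm{S_{k\gr r}h-L^1\cdots L^dh}\le\delta\abs{k\gr r}^{1/2}$ for all $\gr r$.
Then there is an orthomartingale difference $m$ with
$\limsup_{\n\to\infty}v_{h-m}(\n)\le\delta$.
\end{Lemma}

\begin{proof}
We have $L^1\cdots L^dh=V^1\cdots V^dg$, where
$g=\sum_{\gr 1\imd\gr j\imd k\gr 1}\pi_{\gr j}S_{k\gr 1}h$. Applying the contraction
$k^{-d}S_{k\gr 1}$ to the difference in the hypothesis gives
\[
\norm{S_{k\gr r}\bigl(k^{-d}S_{k\gr 1}h-k^{-d}g\bigr)}\le\delta\abs{k\gr r}^{1/2}.
\]
Let $m=k^{-d}\sum_{\gr 1\imd\gr j\imd k\gr 1}U^{-\gr j}\pi_{\gr j}S_{k\gr 1}h$. In the
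limit, \eqref{eq:thin} allows us to replace $k^{-d}S_{k\gr 1}h$ by $h$, $k^{-d}g$ by
$m$, and $k\gr r$ by a general $\n$.
\end{proof}

We need a variant of McLeish's theorem \cite{McL}, which we prove by his method. A
related extension is used in \cite{V19}.

\begin{Lemma}\label{lem:mcleish}
For each $k$, let $(x_{k,j})_j$ be a finite sequence of martingale differences and let
$\eta_k\ge0$ be measurable for the initial $\sigma$-algebra of its filtration. Assume
that $\E\max_j\abs{x_{k,j}}\to0$, that $\sum_jx_{k,j}^2-\eta_k\to0$ in probability, and
that $\eta_k\to\eta$ in law. Then
$\E\exp(\mathrm i\sum_jx_{k,j})\to\E e^{-\eta/2}$.
\end{Lemma}

\begin{proof}
Fix $\lambda>1$ and let
$P_k=\prod_j(1+\mathrm ix_{k,j}\mathbf 1\{\sum_{l<j}x_{k,l}^2\le\lambda\})$. Then
$\E[P_k\mid\eta_k]=1$ and $\abs{P_k}\le e^{\lambda/2}(1+\max_j\abs{x_{k,j}})$. Since
$e^{\mathrm ix}=(1+\mathrm ix)e^{-x^2/2+O(\abs x^3)}$ near $0$, the uniformly
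integrable variables
\[
\mathbf 1\{\eta_k\le\lambda-1\}
\Bigl(\exp\Bigl(\mathrm i\sum_jx_{k,j}\Bigr)-P_ke^{-\eta_k/2}\Bigr)
\]
tend to $0$ in probability. Take expectations and let $\lambda\to\infty$.
\end{proof}

\subsubsection{Finite-dimensional distributions}

We treat the directions one after the other, with block martingales as in \cite{PZ1}.
Quadratic variations are evaluated by sampling the field at random sites. The laws of
the samples converge by the following result.

\begin{Theorem}[Austin {\cite[Theorem 1.1]{Au}}]\label{thm:austin}
Let $\tau_1,\dots,\tau_p$ be commuting probability preserving $\Z^e$-actions on a
standard Borel space, and let $h_1,\dots,h_p\in\LL^\infty$. For every F{\o}lner
sequence $(I_N)$ of $\Z^e$, the averages
$\abs{I_N}^{-1}\sum_{\theta\in I_N}\prod_ih_i\circ\tau_i^\theta$ converge in $\LL^2$,
and the limit does not depend on $(I_N)$.
\end{Theorem}

We apply it only to functions of the field $(U^{\gr i}f)$, so there is no restriction
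on $\Omega$.

\smallskip\noindent\emph{Step 1: sampling.}
Let $Y_k(\gr j)=k^{-d/2}U^{k\gr j}S_{k\gr 1}f$. Consider finite intervals
$I^q_a\subset\Z$, for $q\in[d]$ and $a\in[r]$. Let the $\theta^q_a$ be uniform on
$I^q_a$, independent of each other and of $\F$. Form the array
\begin{equation}\label{eq:array}
\bigl(Y_k(\theta^1_{a_1},\dots,\theta^d_{a_d})\bigr)_{\gr a\in[r]^d}.
\end{equation}
Its characteristic function is the expectation of an average as in
Theorem~\ref{thm:austin}. Indeed, take $e=rd$, the box $\prod_{q,a}I^q_a$, and the
actions $\theta\mapsto\prod_qT_q^{k\theta^q_{a_q}}$, $\gr a\in[r]^d$. All entries have
the law of $Y_k(\gr 0)$, which gives tightness. So for fixed $k$ and $r$, the law of
\eqref{eq:array} tends to some $\nu_{k,r}$ when the lengths of all the intervals tend
to infinity, whatever their positions.

Since $v_f$ is bounded, there is an infinite set $\mathcal K$ of integers along which
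$\nu_{k,r}$ converges for every $r$. Choose $\ell(k)\ge k$ such that the law of
\eqref{eq:array} is within $1/k$ of $\nu_{k,r}$ in the Prokhorov metric whenever
$r\le k$ and all lengths are at least $\ell(k)$.

From now on $k\to\infty$ in $\mathcal K$. A choice of integers $N_q=N_q(k)$ and of
intervals $I^q_a=I^q_a(k)$ is \emph{admissible} if all the $N_q$ and all the lengths
are at least $\ell(k)$. Fix an integer $b\ge1$. For $0\le s\le d$,
$\gr c\in\{0,\dots,b-1\}^s$ and $\gr j\in\Z^{d-s}$, put
\[
Z_s(\gr c,\gr j)=(N_1\cdots N_s)^{-1/2}
\sum_{\substack{c_pN_p\le i_p<(c_p+1)N_p\\ p=1,\dots,s}}Y_k(\gr i,\gr j).
\]
This is a translate of $\abs{\n'}^{-1/2}S_{\n'}f$, where
$\n'=(kN_1,\dots,kN_s,k,\dots,k)$. We prove the following by induction on $s$.

\begin{quote}
$\mathcal P(s)$: for every $r$, the array
$\bigl(Z_s(\gr c,\theta^{s+1}_{a_{s+1}},\dots,\theta^d_{a_d})\bigr)_{\gr c,\,
\gr a\in[r]^{d-s}}$ converges in law, and the limit is the same for all admissible
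choices.
\end{quote}
The assertion $\mathcal P(0)$ holds by construction.

\smallskip\noindent\emph{Step 2: from $\mathcal P(s-1)$ to $\mathcal P(s)$.}
Write $N=N_s$. A fixed linear combination of the entries in $\mathcal P(s)$ has the
form
\[
\Sigma=N^{-1/2}\sum_{c=0}^{b-1}\ \sum_{cN\le i<(c+1)N}F_c(i),\qquad
F_c(i)=U_s^{ki}F_c(0).
\]
Here $F_c(i)$ is a fixed linear combination of the variables
$Z_{s-1}(\gr c',i,\theta^{s+1}_{a_{s+1}},\dots,\theta^d_{a_d})$. By
Lemma~\ref{lem:UI}, $F_c(0)$ is AUI as $k\to\infty$.

For fixed values of the $\theta$'s, put $X_c(i)=U_s^{ki}\Pi^s_kF_c(0)$. Translations in
the other directions commute with $\Pi^s_k$, so \eqref{A} gives
\begin{equation}\label{eq:FX}
\norm{F_c(i)-X_c(i)}\le C\eps_k,\qquad
\Bigl\lVert\Sigma-N^{-1/2}\sum_c\sum_{cN\le i<(c+1)N}X_c(i)\Bigr\rVert\le C\eps_k .
\end{equation}
The terms $N^{-1/2}X_c(i)$ of the last sum, ordered by $i$, are martingale differences
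with initial $\sigma$-algebra $\G^s\vee\sigma(\theta)$. Their maximum tends to $0$ in
$\LL^2$ by \eqref{eq:max}.

For an interval $I$, let $Q_c(I)=\abs I^{-1}\sum_{i\in I}F_c(i)^2$. We claim that, for
intervals $I_c,I'_c$ of length at least $\ell(k)$, the vector
\begin{equation}\label{eq:Q}
\bigl(Q_c(I_c),Q_c(I'_c)\bigr)_{0\le c<b}
\end{equation}
converges in law, with a limit independent of all choices. Let
$\vartheta_1,\dots,\vartheta_\rho$ be new independent uniform points of $I$. Truncate
$F_c^2$ at level $\lambda$ and compute the variance conditionally on everything except
these points. This yields
\begin{equation}\label{eq:sample}
\E\Bigl\lvert Q_c(I)-\frac1\rho\sum_{u=1}^\rho F_c(\vartheta_u)^2\Bigr\rvert
\le\frac\lambda{\sqrt\rho}+2\,\E\bigl(F_c(0)^2-\lambda\bigr)_+ .
\end{equation}
Replace each entry of \eqref{eq:Q} by such a sample mean. The resulting vector is a
fixed continuous function of an array as in $\mathcal P(s-1)$, with $r$ replaced by
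$\max(r,2b\rho)$. Its law therefore tends to some $\kappa_\rho$ which is independent of
all choices. By \eqref{eq:sample}, the upper limit in $k$ of the Prokhorov distance
between the law of \eqref{eq:Q} and $\kappa_\rho$ tends to $0$ as $\rho\to\infty$. Thus
$(\kappa_\rho)$ is a Cauchy sequence and the law of \eqref{eq:Q} tends to its limit.
The claim is proved.

The choice $I'_c=I_c$ shows that the limit is carried by the diagonal. Consequently,
for \emph{every} choice, $Q_c(I_c)-Q_c(I'_c)\to0$ in probability. Take
$I_c=[cN,(c+1)N)$ and $I'_c=[-N,0)$, and put
\[
\eta_k=\frac1N\sum_c\sum_{-N\le i<0}X_c(i)^2 .
\]
This variable is $\G^s\vee\sigma(\theta)$-measurable. By \eqref{eq:FX} and the claim,
the assumptions of Lemma~\ref{lem:mcleish} are satisfied, and the law of $\eta$ is
independent of all choices. Hence $\E e^{\mathrm i\Sigma}\to\E e^{-\eta/2}$. The arrays
are bounded in $\LL^2$, so $\mathcal P(s)$ follows.

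\smallskip\noindent\emph{Step 3: conclusion.}
Given a large $\n$, let $k$ be the largest element of $\mathcal K$ with
$bk\ell(k)\le\min\n$, and let $N_q=\lfloor n_q/(bk)\rfloor\ge\ell(k)$. As
$\n\to\infty$, we have $k\to\infty$ and $bkN_q/n_q\to1$. The convergence in
$\mathcal P(d)$ is uniform in the $N_q\ge\ell(k)$, since the limit is the same for all
admissible choices. With \eqref{eq:thin}, it shows that the increments of $W_\n$ over
the $b^d$ cubes of side $1/b$ converge jointly in law. Here $b$ is arbitrary. Moreover,
boundedness of $v_f$ gives
$\limsup_\n\norm{W_\n(\gr t)-W_\n(\gr t')}\le C\max_q\lvert t_q-t'_q\rvert^{1/2}$.
So all the finite-dimensional distributions converge.

\smallskip\noindent\emph{Step 4: the ergodic case.}
Assume, after relabelling, that $T_1$ is ergodic. It suffices to show that for $s\ge1$
the limit in $\mathcal P(s)$ has i.i.d.\ $\mathcal N(0,\sigma^2)$ entries. Let $t_c^2$
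be the sum of the squares of the coefficients of $F_c$.

Let $s=1$, and choose the intervals $I^q_a$, $a\in[r]$, pairwise disjoint for each $q$.
If $j_q\ne j'_q$, then $Y_k(\gr j)$ and $Y_k(\gr j')$ are within $\eps_k$ of two
orthogonal functions. Hence $\norm{F_c(0)}^2\to\sigma^2t_c^2$, uniformly in the values
of the $\theta$'s.

For fixed $k$ and $\theta$ we can write $F_c(0)=k^{-1/2}S^1_kh_c$, where $h_c$ is a
finite linear combination of translates of $f$. Then
\[
\Sigma=(kN)^{-1/2}\sum_cU_1^{ckN}S^1_{kN}h_c .
\]
Apply Lemma~\ref{lem:average} to $h_c$ and the single map $T_1$, with
$\delta=C\eps_k$. We obtain a martingale difference $m_c$ such that
$\limsup_nn^{-1/2}\lVert S^1_n(h_c-m_c)\rVert\le C\eps_k$. By \eqref{eq:v},
$\bigl\lvert\norm{m_c}-\norm{F_c(0)}\bigr\rvert\le C\eps_k$. The ergodic theorem and
Lemma~\ref{lem:mcleish} show that, as $N\to\infty$,
$(kN)^{-1/2}\sum_cU_1^{ckN}S^1_{kN}m_c$ tends in law to
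$\mathcal N(0,\sum_c\norm{m_c}^2)$. For each $k$ there are finitely many values of
$\theta$, and we may take $N_1(k)$ as large as we wish. So the limit law of $\Sigma$
is $\mathcal N(0,\sigma^2\sum_ct_c^2)$.

Let $s\ge2$ and assume the assertion for $s-1$. By the law of large numbers,
$\kappa_\rho$ tends to the Dirac mass at $(\sigma^2t_c^2,\sigma^2t_c^2)_c$. Thus
$\eta=\sigma^2\sum_ct_c^2$ in Step 2. This proves part (1) of
Theorem~\ref{thm:general}.

\subsubsection{Tightness}

We now prove part (2). The implication (a)$\Rightarrow$(b) follows from
\eqref{eq:cairoli} and Lemma~\ref{lem:UI}, and (c)$\Rightarrow$(b) holds by definition.

Assume (b). Fix $r\ge1$ and put $\ell_q=\lceil n_q/r\rceil$. Let $w_{\n,r}$ be the
maximum of $\abs{S_{\gr i}f-S_{\gr j}f}$ over $\gr 0\imd\gr i,\gr j\imd\n$ with
$\abs{i_q-j_q}\le\ell_q$ for all $q$. Changing one coordinate at a time gives
\[
w_{\n,r}\le3\sum_{q=1}^d\max_{0\le a<r}U_q^{a\ell_q}S^*_{\n[q:\ell_q]}f .
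\]
By \eqref{eq:max} and (b),
\begin{equation}\label{eq:modulus}
\lim_{r\to\infty}\limsup_{\n\to\infty}\abs\n^{-1/2}\norm{w_{\n,r}}=0 .
\end{equation}
This gives tightness along every sequence $\n\to\infty$, and (c) follows from part (1).

It remains to deduce (a). Fix $q$, and consider the grid of points whose $p$th
coordinate is of the form $\min(a\ell_p,n_p)$, $0\le a\le r$, for each $p$. Given
$\gr i$, take vertices $\gr t,\gr t'$ of a cell containing $\gr i$ with
$t_q\le i_q\le t'_q$. The function
\[
S_{\gr i}f-E^q_{i_q}S_{\gr i[q:n_q]}f
=(\Id-E^q_{i_q})S_{\gr i}f-E^q_{i_q}(S_{\gr i[q:n_q]}-S_{\gr i})f
\]
differs by at most $4\M_qw_{\n,r}$ from
\[
(\Id-E^q_{i_q})\bigl[(\Id-E^q_{t_q})S_{\gr t}f\bigr]
-E^q_{i_q}\bigl[E^q_{t'_q}(S_{\gr t'[q:n_q]}-S_{\gr t'})f\bigr].
\]
At most $2(r+1)^d$ different functions occur in the brackets. Each is zero or has norm
at most $\lVert(\Id-\Pi^q_{n'_q})S_{\n'}f\rVert$ for some $\n'\imd\n$ with
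$\min\n'\ge r^{-1}\min\n-r$. By \eqref{A}, this norm is $o(\abs\n^{1/2})$. Doob's
inequality now gives $\norm{D^q_\n}\le8\norm{w_{\n,r}}+o(\abs\n^{1/2})$, and
\eqref{eq:modulus} yields \eqref{B}. \qed

\subsection{Proof of Theorem~\ref{thm:CNS}}

In this subsection the filtrations commute. For an orthomartingale difference $m$,
orthogonality and \eqref{eq:cairoli} give
\begin{equation}\label{eq:m}
\norm m\le\norm m_+\le2^d\norm m .
\end{equation}

\subsubsection{The martingale part of the blocking operator}

The first assertion below is due to Giraudo \cite{G}. We derive it with an explicit
formula, which gives the second one. Similar averages of projections appear in
\cite{PZ2}.

\begin{Lemma}\label{lem:mk}
For $h\in\LL^2$, the orthomartingale difference
\[
m_k(h)=k^{-d}\pi_{\gr 0}U^{-(k+2)\gr 1}S_{k\gr 1}S_{(k+1)\gr 1}h
\]
satisfies $\norm{B_kh-m_k(h)}_+=0$ and
$\norm{m_k(h)}\le k^{-d/2}\lVert S_{(k+1)\gr 1}h\rVert$.
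\end{Lemma}

\begin{proof}
Fix a direction and drop it from the notation. Write $X\equiv X'$ if
$X-X'=(\Id-U)X''$, with $X''$ in the algebra generated by $U$, $U^{-1}$ and $E_0$. Then
$P^i_+\equiv E_{-i}$, $P^i_-\equiv\Id-E_i$ and $\pi_j\equiv\pi_0U^{-j}$. Therefore
\[
\Id-R_k\equiv\frac1k\sum_{i=1}^k(E_i-E_{-i})
\equiv\frac1k\pi_0\sum_{i=1}^k\sum_{j=1-i}^iU^{-j}=\frac1k\pi_0U^{-k-2}S_kS_{k+1}.
\]
Operators attached to different directions commute. Taking the product over $q$, we get
\[
B_kh=m_k(h)+\sum_{\emptyset\ne J\subset[d]}\ \prod_{q\in J}(\Id-U_q)h_J,
\]
where $h_J\in\LL^2$ and $\pi^q_0h_J=h_J$ for $q\notin J$.

Let $Y_\n$ be the maximal partial sum of $h_J$ in the directions outside $J$, divided
by $\prod_{q\notin J}n_q^{1/2}$. It is AUI by Theorem~\ref{thm:general} and
Remark~\ref{rem:ortho}; for $J=[d]$ it is just $\abs{h_J}$. Now
$S^*_\n\prod_{q\in J}(\Id-U_q)h_J$ is at most $2^d\prod_{q\notin J}n_q^{1/2}$ times the
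maximum of $\prod_{q\in J}(n_q+1)$ translates of $Y_\n$. By \eqref{eq:max}, its norm is
$o(\abs\n^{1/2})$.

For the second assertion, put $u=U^{-(k+2)\gr 1}S_{(k+1)\gr 1}h$. The Cauchy--Schwarz
and Bessel inequalities give
$\norm{m_k(h)}\le k^{-d}\sum_{\gr 1\imd\gr j\imd k\gr 1}\norm{\pi_{-\gr j}u}
\le k^{-d/2}\norm u$.
\end{proof}

\subsubsection{Necessity}

Assume (1), so that $f=m+g$ with $\norm g_+=0$. Since $R^q_km=0$, we have $B_km=m$. By
Lemma~\ref{lem:mk} and \eqref{eq:m},
\[
\norm{B_kf-f}_+=\norm{B_kg-g}_+=\norm{m_k(g)}_+
\le2^dk^{-d/2}\norm{S_{(k+1)\gr 1}g}\longrightarrow0 .
\]
This is (2). Next, $\alpha_q(f,\n)=\alpha_q(g,\n)\to0$ by \eqref{eq:alpha}. The
quantity $D^q_\n$ is the same for $f$ and for $g$, so
$\norm{D^q_\n}\le3\norm{S^*_\n g}$. This gives (3).

\subsubsection{Sufficiency}

Assume (2). As in \cite{G}, we have $\norm{f-m_k(f)}_+\to0$. By \eqref{eq:m},
$(m_k(f))$ is a Cauchy sequence in $\LL^2$, and its limit is an orthomartingale
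approximation.

Assume (3). Lemmas~\ref{lem:UI} and \ref{lem:average} give orthomartingale differences
$m'_k$ with $\limsup_\n v_{f-m'_k}(\n)\le d\eps_k$. Then
$\norm{m'_k-m'_l}\le d(\eps_k+\eps_l)$, and the limit $m$ satisfies $v_{f-m}(\n)\to0$.
So the normalized partial sum process of $f-m$ tends to $0$ in $\LL^2$ at each point of
$[0,1]^d$. Both $f$ and $m$ satisfy \eqref{eq:modulus}, hence $\norm{f-m}_+=0$. \qed

\subsection{Proofs under projective conditions}

Commutation is no longer assumed.

\subsubsection{Hannan's condition}

\begin{proof}[Proof of Theorem~\ref{thm:Hannan}]
Let $h$ satisfy $(H_d)$. We have $\norm{S^q_n\pi^q_iu}=n^{1/2}\norm{\pi^q_iu}$ for all
$u$, and $S^p_n$ commutes with $\pi^q_i$ for $p\ne q$. Expanding in one direction after
the other, we get for every ordering $q_1,\dots,q_d$ of $[d]$
\begin{equation}\label{eq:han}
\sup_\n v_h(\n)\le\sum_{i}\sup_\n v_{\pi^{q_1}_ih}(\n)
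\le\sum_{\gr i\in\Z^d}\norm{\pi^{q_d}_{i_d}\cdots\pi^{q_1}_{i_1}h}.
\end{equation}
For $u=\pi^q_ih$ we have $\alpha_q(U_q^{-i}u,\n)=0$. Hence
$\alpha_q(u,\n)=\alpha_q(u-U_q^{-i}u,\n)\to0$ by \eqref{eq:alpha} and \eqref{eq:thin}.
By \eqref{eq:alpha}, \eqref{eq:han} and dominated convergence, $h$ satisfies \eqref{A}.

This applies to $f$ and to each $h_{\gr i}=\pi^d_{i_d}\cdots\pi^1_{i_1}f$. For
$0\le j\le n$ we have $S^q_j\pi^q_i=E^q_{i+j}S^q_n\pi^q_i$. Using this for
$q=1,\dots,d$ in turn gives
\[
S_{\gr j}f=\sum_{\gr i}E^1_{i_1+j_1}\cdots E^d_{i_d+j_d}S_\n h_{\gr i}
\qquad(\gr 0\imd\gr j\imd\n).
\]
Hence $S^*_\n f\le\sum_{\gr i}\M_1\cdots\M_dS_\n h_{\gr i}$. After division by
$\abs\n^{1/2}$, each term is AUI by Lemma~\ref{lem:UI}. The series converges in $\LL^2$
uniformly in $\n$, by \eqref{eq:han} and $(H_{2d})$. So condition (b) of
Theorem~\ref{thm:general} holds.
\end{proof}

\subsubsection{Maxwell and Woodroofe condition}

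We use two one-dimensional dyadic estimates. The first is a variant of the inequality
of \cite{PU}. The second is pointwise, which is why it can be combined with maxima in
the other directions.

\begin{Lemma}\label{lem:dyadic}
Fix a direction and drop it from the notation.
\begin{enumerate}
\item For $h\in\LL^2$ and $n,r\ge1$,
\[
\Bigl\lVert\sum_{a=0}^{r-1}U^{an}\Delta_nh\Bigr\rVert
\le C\sqrt{rn}\sum_{j\ge0}\max(n,2^j)^{-1/2}\norm{\Delta_{2^j}h}.
\]
\item For every finite family $(h_t)$ in $\LL^2$ and $l\ge0$,
\[
\max_t\max_{0\le i\le2^l}\abs{S_ih_t-E_iS_{2^l}h_t}
\le3\sum_{j=0}^l\M\Bigl(\max_{0\le a<2^{l-j}}U^{a2^j}\max_t\abs{\Delta_{2^j}h_t}\Bigr).
\]
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) For $j\le l$, let $K_j=\sum_{0\le a<2^{l-j}}U^{an2^j}\Pi_{n2^j}S_{n2^j}h$. Then
\[
\sum_{0\le a<2^l}U^{an}\Delta_nh=\Delta_{n2^l}h+\sum_{j=0}^{l-1}(K_{j+1}-K_j).
\]
The difference $K_{j+1}-K_j$ is a sum of $2^{l-j-1}$ orthogonal translates of
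$\Pi_{n2^{j+1}}(\Id+U^{n2^j})\Delta_{n2^j}h$. Together with the binary expansion of
$r$, this gives
\[
\Bigl\lVert\sum_{a=0}^{r-1}U^{an}\Delta_nh\Bigr\rVert
\le C\sqrt r\sum_{j\ge0}2^{-j/2}\norm{\Delta_{n2^j}h}.
\]
Since $\Delta_{n+n'}=(\Id-\Pi_{n+n'})(\Delta_n+U^n\Delta_{n'})$, the sequence
$\norm{\Delta_nh}$ is subadditive. So
$\norm{\Delta_{n2^j}h}\le\sum_{2^i\le n2^j}\norm{\Delta_{2^i}h}$, and it remains to
exchange the two sums.

(2) For an interval $I=(u,u+n]$, put $\Delta(I)=U^u\Delta_n$. The operator $\Id-E_i$
annihilates the range of $U^u\Pi_n$ if $u+n\le i$, and $E_i$ does so if $u\ge i$. Split
$(0,i]$ and $(i,2^l]$ into maximal dyadic intervals. Then
\[
S_i-E_iS_{2^l}=(\Id-E_i)\sum_{I\subset(0,i]}\Delta(I)
-E_i\sum_{I\subset(i,2^l]}\Delta(I).
\]
Each of the two sums contains at most one interval of each length, and the bound
follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:Gamma}]
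We prove by induction on $d$ that \eqref{A} and the inequality hold and that
$(\abs\n^{-1/2}S^*_\n f)$ is AUI. Condition \eqref{B} then follows from
Theorem~\ref{thm:general}. For $d=0$, with the convention $S^*f=\abs f$, there is
nothing to prove. Omitting a direction does not increase $\Gamma(f)$, so the induction
hypothesis applies to $f$ in any $d-1$ directions.

Lemma~\ref{lem:dyadic}(1), applied to $h=\prod_{p\ne q}S^p_{n_p}f$, gives
\[
\alpha_q(f,\n)\le C\sum_{j\ge0}\max(n_q,2^j)^{-1/2}\gamma_{q,j}.
\]
Hence \eqref{A} holds by dominated convergence. Also, by \eqref{eq:v} and the induction
hypothesis,
\[
v_f(\n)\le v_f(\n[q:1])+2\alpha_q(f,\n[q:1])\le C_d\Gamma(f).
\]

Suppose that all coordinates of $\n$ are powers of two, with $n_q=2^l$. Apply
Lemma~\ref{lem:dyadic}(2) to the family of the $\prod_{p\ne q}S^p_{i_p}f$,
$0\le i_p\le n_p$. We obtain
\begin{equation}\label{eq:D}
\frac{\norm{D^q_\n}}{\abs\n^{1/2}}\le6\sum_{j=0}^l\abs\n^{-1/2}
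\Bigl\lVert\max_{0\le a<2^{l-j}}U_q^{a2^j}G_{j,\n}\Bigr\rVert,\qquad
G_{j,\n}=U_q^{-1}S^*_{\n[q:1]}\Delta^q_{2^j}f .
\end{equation}
By \eqref{eq:max} with $\lambda=0$, the $j$th term of the sum is at most
$2^{-j/2}\gamma_{q,j}$. Moreover,
\[
G_{j,\n}\le3\M_q\Bigl(\sum_{0\le a<2^j}U_q^aS^*_{\n[q:1]}f\Bigr).
\]
By the induction hypothesis, $\abs{\n[q:1]}^{-1/2}G_{j,\n}$ is thus AUI for fixed $j$.
So the $j$th term tends to $0$, again by \eqref{eq:max}. The right-hand side of
\eqref{eq:D} is therefore at most $6\Gamma(f)$ and tends to $0$.

Now \eqref{eq:cairoli} and Lemma~\ref{lem:UI} give the inequality and the AUI property
along such $\n$. Both extend to all $\n$, because $S^*_\n f$ is nondecreasing in $\n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:MW}]
We argue by induction on $d$. Let $\norm\cdot_{\mathrm{MW},q}$ be the quantity
\eqref{eq:MW} for the directions other than $q$; it is $\norm\cdot$ when $d=1$. Then
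\[
\norm f_{\mathrm{MW}}=\norm f+\sum_q\sum_{j\ge0}2^{-j/2}
\norm{\Delta^q_{2^j}f}_{\mathrm{MW},q}.
\]
The inequality in dimension $d-1$ gives
$\gamma_{q,j}\le C_{d-1}\lVert\Delta^q_{2^j}f\rVert_{\mathrm{MW},q}$. Thus
$\Gamma(f)\le C_d\norm f_{\mathrm{MW}}$, and Proposition~\ref{prop:Gamma} and
Theorem~\ref{thm:general} apply.

Assume now that the filtrations commute. In one direction, put
$A_{n,\pm}=\sum_{i=0}^{n-1}P^i_\pm$. Then
\begin{gather*}
\Id=A_{1,+}+A_{1,-},\qquad \Delta_n=P^1_+A_{n,+}+U^nA_{n,-},\\
A_{n,+}=E_0\Delta_n+P^0_+-P^n_+,\qquad A_{n,-}=U^{-n}(\Id-E_n)\Delta_n .
\end{gather*}
Let $a_J(\n)$ be the norm in \eqref{eq:GMW}. Multiplying these identities over the
directions shows that $\norm f_{\mathrm{MW}}$ is finite if and only if
\[
\sum_J\sum_{\gr j\succcurlyeq\gr 0}2^{-(j_1+\dots+j_d)/2}
a_J(2^{j_1},\dots,2^{j_d})<\infty.
\]
Each $a_J$ is subadditive in each variable. For a nonnegative subadditive sequence $a$,
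the sums $\sum_j2^{-j/2}a(2^j)$ and $\sum_nn^{-3/2}a(n)$ are comparable up to absolute
constants. Indeed, $a(n)\le\sum_{2^j\le n}a(2^j)$, and conversely one averages
$a(2^j)\le a(n)+a(2^j-n)$ over $2^{j-2}\le n\le3\cdot2^{j-2}$ for $j\ge2$. Applying this
in each variable gives the equivalence with \eqref{eq:GMW}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:example}}

The construction rests on an adaptive bisection. This device is familiar from online
learning, where it shows that thresholds are hard to predict sequentially (see
\cite{L}).

\subsubsection{Construction}

For $s\ge1$ put
\[
L=16^s,\quad N=2^L,\quad K=N+1,\quad n=KL,\quad c=2^{-s}n^{1/2}.
\]
The dependence of these numbers on $s$ is left implicit. Let $e_1,\dots,e_n$ be
independent uniform signs. Split $[n]$ into $L$ consecutive blocks of length $K$, and
let $\xi_l$ be the sum of the signs in the $l$th block. Since $K$ is odd, $\xi_l\ne0$.
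Define
\[
\tau_1=N/2,\qquad \tau_{l+1}=\tau_l+2^{L-1-l}\operatorname{sgn}\xi_l\quad(1\le l\le L).
\]
Then $\tau_1,\dots,\tau_L\in[N]$, and $\tau_{L+1}-\tau_l$ has the sign of $\xi_l$. Let
$Z(i,j)=e_i\mathbf 1\{j=\tau_l\}$ if $i$ is in the $l$th block, and $Z(i,j)=0$ if
$i\notin[n]$. The entries of $Z$ are centered and orthogonal, and
\begin{equation}\label{eq:gain}
\sum_{i\in[n]}\ \sum_{1\le j<\tau_{L+1}}Z(i,j)=\sum_{l=1}^L(\xi_l)_+ .
\end{equation}
Since $\E\xi_l^4\le3K^2$, H\"older's inequality gives
$\E(\xi_l)_+\ge\frac12\sqrt{K/3}$. By Chebyshev's inequality, \eqref{eq:gain} exceeds
$L\sqrt K/4$ with probability tending to $1$ as $s\to\infty$.

For $s\ge1$ and $\gr x\in\Z^2$, let $Z_{s,\gr x}$ be a copy of $Z$ and let
$\zeta_{s,\gr x}$ be a Bernoulli variable of parameter $n^{-2}$, all these objects being
independent. Let $T_1,T_2$ be the shifts in $\gr x$, and define $f=\sum_sf_s$ by
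\[
U^{\gr y}f_s=c\sum_{\gr x}\zeta_{s,\gr x}Z_{s,\gr x}(\gr y-\gr x).
\]
The functions $U^{\gr y}f_s$ are orthogonal and $\norm{f_s}^2=c^2n^{-2}n=4^{-s}$. Let
$\G^q$ be generated by all the $\zeta_{s,\gr x}$ and by the
$Z_{s,\gr x}(\gr y-\gr x)$ with $y_q\le0$. Then $f$ is measurable for both $\G^1$ and
$\G^2$.

\subsubsection{The projective conditions}

The columns of $Z$ with index smaller than $i$ determine the position of the nonzero
entry of column $i$, and they are independent of its sign. Hence $\Delta^1_Mf=0$ for
all $M$, and $(U^{\gr y}f)$ is a field of martingale differences for the lexicographic
order.

Let $i$ be in the $l$th block and put
\[
Y=\E\Bigl[\sum_{j_0<j\le j_0+M}Z(i,j)\Bigm|Z(\cdot,j),\ j\le j_0\Bigr].
\]
This variable is centered, and it vanishes unless $j_0\in[N]$. Let $\mathcal H$ be
generated by $\operatorname{sgn}\xi_l$ and the signs outside the $l$th block. If the
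event $A$ depends only on the rows $j\le j_0$, then
$A\cap\{j_0<\tau_l\le j_0+M\}\in\mathcal H$. Also
$\abs{\E[e_i\mid\mathcal H]}=\E\abs{\xi_l}/K\le K^{-1/2}$. It follows that
$\abs{\E[Y\mathbf 1_A]}\le K^{-1/2}\mu(A)$, and so $\abs Y\le K^{-1/2}$. By independence
of the copies,
\[
\norm{\Delta^2_Mf}^2=\sum_s\norm{E^2_0S^2_Mf_s}^2
\le\sum_sc^2n^{-2}\,\frac{nN}K\le\sum_s4^{-s}.
\]

We now check \eqref{A}. Clearly $\alpha_1(f,\cdot)=0$. For $M\ge N$, the centered
function $\Delta^2_Mf_s$ does not depend on $M$ and involves finitely many sites
$\gr x$. Hence $\alpha_2(f_s,(M',M))\le C_sM^{-1/2}$ for all $M'$. Since
$\alpha_2(f_s,\cdot)\le2^{1-s}$ by \eqref{eq:alpha}, condition \eqref{A} follows.

\subsubsection{Failure of tightness}

Fix $s$. With probability at least $1-e^{-1}$, some $\gr x\in[0,n)^2$ has
$\zeta_{s,\gr x}=1$. Take the first such $\gr x$ in a fixed order. Let
$R\subset[1,2n]^2$ be the translate by $\gr x$ of the rectangle in \eqref{eq:gain}
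associated with $Z_{s,\gr x}$.

With conditional probability tending to $1$, the copy $Z_{s,\gr x}$ contributes at
least $cL\sqrt K/4=2^sn/4$ to $\sum_{\gr y\in R}U^{\gr y}f$. Given $\gr x$ and
$Z_{s,\gr x}$, the contribution of all other copies is centered with variance at most
$n^2\norm f^2$, because the conditioning only sets some of their $\zeta$'s to zero.
Finally,
\[
\Bigl\lvert\sum_{\gr y\in R}U^{\gr y}f\Bigr\rvert\le4S^*_{(2n,2n)}f
=8n\norm{W_{(2n,2n)}}_\infty .
\]
Therefore
\[
\liminf_{s\to\infty}\mu\bigl(\lVert W_{(2n,2n)}\rVert_\infty\ge2^{s-6}\bigr)
\ge1-e^{-1},
\]
and the sequence is not tight. \qed

\end{document}
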